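\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\fld}{{\bf k}}
\newcommand{\Pic}{{\bf P}}
\newcommand{\val}{\mathop{\rm val}\nolimits}
\newcommand{\defterm}[1]{{\it #1\/}}

\begin{document}

\title{Laman's count for pictures with repeated lengths}
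\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em picture} places each of $n$ vertices at a point of the plane. At most $2n-3$ of the
distances in a picture can be algebraically independent; this is the count underlying planar
rigidity theory. We ask what becomes of the count when each distance is weighted by its
{\em multiplicity}, the largest number of disjoint pairs of vertices realizing it. Using
valuations and a new entropy inequality, we obtain the following results:
\begin{enumerate}
\item An upper bound of $n\log_2 n-n/2$ on the total multiplicity of any algebraically
independent set of distances, together with examples showing that the leading term is exact.
\item An upper bound of $2n\log_2 n-n$ for the explicit distances $1/2$, $1/4$, $1/16$,
$1/256,\dots$.
\item A proof that the natural analogue $\frac d2\, n\log_2 n$ is false in high dimension $d$:
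the coefficient of $n\log_2 n$ is not bounded by any polynomial in $d$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction} \label{intro-section}

This paper concerns the algebraic relations that are forced on the edge lengths of a picture of
a graph when many of those lengths coincide. For generic pictures in the plane, Laman's theorem
\cite{Lam70} says exactly when a relation exists: the lengths are independent if and only if no
$m\ge2$ vertices span more than $2m-3$ edges. In his study of graph varieties, Martin
\cite{Mar03} showed that the same count governs the slopes of the edges and the irreducibility
of the space of all pictures. Suppose now that the edges are divided into matchings, and that
the edges in each matching are required to have a common length. Such a picture is usually far
from generic. Laman's count limits the number of matchings whose lengths can be independent, but
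it takes no account of their sizes.

Our main result (Theorem~\ref{main-thm}) is that matchings on $n$ vertices with algebraically
independent lengths have at most $n\log_2n-n/2$ edges altogether. Thus $2n-3$ distances can be
independent if each is to occur once, but at most $2\log_2n-1$ can be independent if each is to
pair off all the points.

In Section~\ref{picture-section}, we define multiplicities and construct pictures showing that
the leading term $n\log_2n$ is exact (Proposition~\ref{lower-prop}). The essential work is done in
Section~\ref{entropy-section}. There we attach a number to each pair of partitions of a finite
set, by subtracting a truncated entropy from the sum of their entropies, and we show that it
obeys a splitting inequality (Proposition~\ref{split-prop}). In Section~\ref{main-section}, a
valuation converts a picture into two chains of partitions, one becoming coarser as the other
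becomes finer. Splitting these chains repeatedly proves the main theorem, as well as a version for
explicit rational distances (Theorem~\ref{explicit-thm}).

In dimension $d$, Laman's $2n-3$ is replaced by Maxwell's count $dn-\binom{d+1}{2}$, so one would
expect the bound $\frac d2\,n\log_2n$. In Section~\ref{high-section}, we show that this fails by
more than any power of $d$ (Theorem~\ref{high-thm}).

These results fall short of a full analogue of Laman's theorem. Our count is a necessary
condition for independence, not a characterization. The upper and lower bounds in the plane differ
by a term of order $n\log\log n$, and we prove no upper bound for $d\ge3$. Nor do we address the
questions about singularities raised in \cite{Mar03}, to which the later theory of
multiplicity-free varieties \cite{Bri03,Li18} applies.

The closest earlier results concern other kinds of generic measurement. Matou\v sek,
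P\v r\'\i v\v etiv\'y and \v Skovro\v n \cite{MPS08} studied point sets having many pairs in each
of several generic directions. Matou\v sek \cite{Mat11} proved that a typical norm on the plane
admits $O(n\log n\log\log n)$ unit distances, and Alon, Buci\'c and Sauermann \cite{ABS25} obtained
the bound $\frac d2\,n\log_2n$ for typical norms on $\Rr^d$. Their argument groups together pairs
with the same difference vector. It is not available here, since pairs of equal Euclidean length
may point in many directions. Our lower bound adapts the construction by which Greilhuber,
Schildkraut and Tidor \cite{GST25} showed the bound of \cite{ABS25} to be asymptotically exact.
Bounds of order $n\log n$ for families of matchings, including one proved by entropy, are also
familiar from the theory of locally decodable codes \cite{GKST06,DS07}.

Several ingredients are borrowed. The idea of factoring the squared length and applying a
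valuation to each factor comes from the enumeration of realizations of Laman graphs
\cite{CGG18,BK19}. The example in high dimension combines the set system of Frankl and Wilson
\cite{FW81} with a real version of the information retrieval scheme of Dvir and Gopi \cite{DG16}.

\section{Definitions} \label{definition-section}

Throughout, $\fld$ is an algebraically closed field of characteristic other than $2$. A subset of
$\fld$ is \defterm{independent} if it is algebraically independent over the prime field.
Logarithms are to the base $2$, and $V$ is a finite set of cardinality $n$. A \defterm{matching}
on $V$ is a set of pairwise disjoint two-element subsets of $V$.

A \defterm{valuation} on a field $K$ is a map $\val:K\to\Rr\cup\{\infty\}$, infinite only at $0$,
such that $\val(ab)=\val(a)+\val(b)$ and $\val(a+b)\ge\min(\val(a),\val(b))$. We use the standard
fact that a valuation extends to every extension field of $K$.

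Let $\A$ and $\B$ be partitions of $V$. We write $\A\preceq\B$ if $\A$ refines $\B$, and
$\A\wedge\B$ for their coarsest common refinement. A pair of vertices is \defterm{separated} by
$\A$ if its members lie in different blocks.

The \defterm{entropy} of a probability vector $p$ is $H(p)=-\sum_jp_j\log p_j$, and we abbreviate
$H(a,1-a)$ by $h(a)$. A partition $\A=\{A_1,\dots,A_m\}$ has the probability vector
$(|A_j|/n)_j$, whose entropy is written $H(\A)$. If $\Phi$ is any function of one or several
partitions, and $\C$ is a further partition of $V$, we put
\begin{equation*}
\Phi(\A,\dots\mid\C)=\sum_{C\in\C}\frac{|C|}{n}\,\Phi(\A|_C,\dots),
\end{equation*}
where $\A|_C$ is the partition induced on $C$. Recall that $H(\A\wedge\B)\le H(\A)+H(\B)$, and that
\begin{equation} \label{chain-rule}
H(\A)=H(\A')+H(\A\mid\A')\qquad\text{if }\A\preceq\A'.
\end{equation}

\section{Pictures with Repeated Lengths} \label{picture-section}

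\begin{defn}
A \defterm{picture} of $V$ in dimension $d$ is a map $\Pic:V\to\fld^d$, not necessarily
injective. The \defterm{squared length} $\ell(vw)$ of a pair $vw$ is the sum of the squares of the
coordinates of $\Pic(v)-\Pic(w)$. The \defterm{multiplicity} $\nu(t)$ of a nonzero element
$t\in\fld$ is the largest size of a matching all of whose pairs have squared length $t$. For
$T\subset\fld\setminus\{0\}$, we put $\nu(T)=\sum_{t\in T}\nu(t)$.
\end{defn}

Unlike the pictures of \cite{Mar03}, ours record only points, since an edge of nonzero length
determines its line. Real pictures are included by taking $\fld=\Cc$. A set of real distances is
independent if and only if the set of their squares is.

\begin{remark}
One cannot hope for a bound of order $n\log n$ if all pairs are counted. A single distance can
occur $n^{1+c/\log\log n}$ times among $n$ points of the plane \cite{Erd46}, and scaling makes that
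distance transcendental. The total number of pairs is treated in Corollary~\ref{circle-cor}.
\end{remark}

\begin{example} \label{cube-example}
Let $z_1,\dots,z_r$ be generic vectors in $\Rr^2$, and consider the $n=2^r$ sums of subsets of
them. Each length $|z_j|$ occurs on a perfect matching, so these $r$ independent lengths have total
multiplicity $\frac12n\log n$.
\end{example}

This example uses only one of the two degrees of freedom of each $z_j$. A short arithmetic
progression makes the other one available.

\begin{proposition} \label{lower-prop}
For every $n\ge4$, there are $n$ distinct points of $\Rr^2$ and an independent set $T$ such that
\begin{equation*}
\nu(T)\ \ge\ n\log n-n\log\log n-\tfrac52n.
\end{equation*}
\end{proposition}

\begin{proof}
Put $r=\lfloor\log(n/\log n)\rfloor$ and $L=\lfloor n/2^r\rfloor$, so that $r\ge1$ and $r2^r\le n$.
Choose $z_0,\dots,z_r\in\Rr^2$ with algebraically independent coordinates. Take the $L2^r$ distinct
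points
\begin{equation*}
mz_0+\varepsilon_1z_1+\dots+\varepsilon_rz_r,\qquad m\in\{0,\dots,L-1\},\quad\varepsilon_j\in\{0,1\},
\end{equation*}
and add arbitrary points to bring the total to $n$. Let $T$ consist of the $2r$ numbers $|z_j|^2$
and $|z_j+z_0|^2$, for $1\le j\le r$. They are the squared edge lengths of a translate of a generic
picture of $K_{2,r}$, with vertices $0,-z_0,z_1,\dots,z_r$. By Laman's theorem, they are independent.

Changing $\varepsilon_j$ from $0$ to $1$ gives $L2^{r-1}$ disjoint pairs with difference $z_j$.
Doing so while increasing $m$ by $1$ gives $(L-1)2^{r-1}$ disjoint pairs with difference $z_j+z_0$.
Hence
\begin{equation*}
\nu(T)\ \ge\ r2^r\left(L-\tfrac12\right)\ \ge\ r\left(n-\tfrac32\,2^r\right)\ \ge\ rn-\tfrac32n,
\end{equation*}
and $r>\log n-\log\log n-1$.
\end{proof}

\section{An Entropy Inequality for Pairs of Partitions} \label{entropy-section}

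A matching covers each vertex at most once, so it ought to account for at most one bit of
entropy. We therefore introduce a version of entropy that stops growing at one bit. Define
$\phi:(-\infty,1]\to[0,1]$ by
\begin{equation*}
\phi(a)=\begin{cases}1&\text{if }a\le1/2,\\ h(a)&\text{if }a\ge1/2.\end{cases}
\end{equation*}
This function is concave and nonincreasing. Since $h'(1/2)=0$, it is continuously differentiable on
$(-\infty,1)$.

\begin{defn}
The \defterm{truncated entropy} of a probability vector $p$ is $F(p)=\phi(\max_jp_j)$. For
partitions $\A,\B$ of $V$, let $F(\A)$ be the truncated entropy of the probability vector of $\A$,
and let
\begin{equation*}
\Psi(\A,\B)=H(\A)+H(\B)-F(\A\wedge\B).
\end{equation*}
\end{defn}

Note that refining a partition cannot decrease $F$.

\begin{lemma} \label{concave-lemma}
The function $H-F$ is concave on the simplex of probability vectors of any given length.
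Consequently, for all partitions $\A,\B$ of $V$,
\begin{equation} \label{information}
H(\A)-H(\A\mid\B)\ \ge\ F(\A)-F(\A\mid\B).
\end{equation}
Moreover, $\Psi(\A,\B)=0$ if $n=1$, and $0\le\Psi(\A,\B)\le2\log n-1$ if $n\ge2$.
\end{lemma}

\begin{proof}
Where all $p_j\le1/2$, the function is $H-1$, which is concave. Where $p_j\ge1/2$, it is
\begin{equation*}
-\sum_{m\ne j}p_m\log\frac{p_m}{\sum_{l\ne j}p_l}.
\end{equation*}
This is the extension of the entropy of the remaining coordinates to a function homogeneous of
degree one, so it is concave too. Hence $H-F$ is continuous and piecewise concave along every
segment in the simplex. In the interior of a segment the support of $p$ is constant, so $H$ is smooth
there. Also, no coordinate equals $1$ there, so $F(p)=1-\sum_j(1-\phi(p_j))$ is continuously
differentiable. A continuously differentiable, piecewise concave function is concave, which proves
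the first assertion.

The probability vector of $\A$ is the weighted average of those of its restrictions to the blocks
of $\B$. Thus (\ref{information}) is Jensen's inequality for $H-F$.

Finally, consider $H-F$ on vectors of length $n\ge2$. It vanishes at the vertices of the simplex,
so it is nonnegative. It is symmetric, so its maximum is its value $\log n-1$ at the center.
Therefore
\begin{equation*}
0\le H(\A\wedge\B)-F(\A\wedge\B)\le\Psi(\A,\B)\le H(\A)+H(\B)-F(\B)\le2\log n-1.
\end{equation*}
The case $n=1$ is clear.
\end{proof}

\begin{lemma} \label{matching-lemma}
Let $M$ be a matching on $V$, each of whose pairs is separated by both $\A$ and $\B$. Then
\begin{equation*}
F(\A)+F(\B)-F(\A\wedge\B)\ \ge\ 2|M|/n.
\end{equation*}
\end{lemma}

\begin{proof}
Let largest blocks of $\A$ and $\B$ have sizes $(1-a)n$ and $(1-b)n$ respectively. We may assume
that $a\le b$. Every pair in $M$ has a member outside the first of these blocks, so
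$2|M|/n\le\min(1,2a)$.

Put $g(s)=\phi(1-s)$, a concave nondecreasing function on $[0,\infty)$. The two blocks have at least
$(1-a-b)n$ common elements, so $F(\A\wedge\B)\le g(a+b)$. By concavity, $g(a+b)-g(b)\le g(2a)-g(a)$.
Hence the left side of the desired inequality is at least $2g(a)-g(2a)$, and it remains to show that
\begin{equation*}
2g(a)-g(2a)\ \ge\ \min(1,2a).
\end{equation*}
If $a\le1/4$, then subadditivity of entropy, applied to the indicators of two disjoint events of
probability $a$, gives $2h(a)\ge H(a,a,1-2a)=h(2a)+2a$. If $a\ge1/2$, both sides equal $1$. On
$[1/4,1/2]$, the difference of the two sides is the concave function $2h(a)-1-2a$, which we have just
seen to be nonnegative at both endpoints.
\end{proof}

\begin{lemma} \label{refine-lemma}
Suppose that $\A\preceq\A'$ and $\B\preceq\B'$. Put
\begin{align*}
D_1&=F(\A\wedge\B'\mid\A')-F(\B'\mid\A'),\\
D_2&=F(\A'\wedge\B\mid\B')-F(\A'\mid\B').
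\end{align*}
Then $F(\A\wedge\B)-F(\A'\wedge\B')\le D_1+D_2$.
\end{lemma}

\begin{proof}
Since refinement does not decrease $F$, every block of $\A'$ contributes a nonnegative amount to
$D_1$, and every block of $\B'$ does so to $D_2$. Let $R$ be a largest block of $\A'\wedge\B'$, of
size $pn$. If $p\le1/2$, then $F(\A'\wedge\B')=1$ and we are done. So assume that $p>1/2$.

Let largest blocks of $\A|_R$ and $\B|_R$ have sizes $(p-a)n$ and $(p-b)n$. They have at least
$(p-a-b)n$ common elements. The function $s\mapsto\phi(p-s)-\phi(p)$ is concave and vanishes at $0$,
so it is subadditive on $[0,\infty)$. Thus
\begin{equation} \label{two-increments}
F(\A\wedge\B)-F(\A'\wedge\B')\le\big(\phi(p-a)-\phi(p)\big)+\big(\phi(p-b)-\phi(p)\big).
\end{equation}

Let $C$ be the block of $\A'$ containing $R$, of size $cn$. Then $R$ is the largest block of
$\B'|_C$, so $F(\B'|_C)=\phi(p/c)$. The blocks of $(\A\wedge\B')|_C$ inside $R$ are those of $\A|_R$,
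and each block outside $R$ has fewer than $|C|/2$ elements. Since $\phi$ is constant below $1/2$, it
follows that $F((\A\wedge\B')|_C)=\phi((p-a)/c)$. Keeping only the contribution of $C$, we obtain
\begin{align*}
D_1\ &\ge\ c\left(\phi\Big(\frac{p-a}{c}\Big)-\phi\Big(\frac pc\Big)\right)
\ =\ \int_{p-a}^{p}-\phi'(s/c)\,ds\\
&\ge\ \int_{p-a}^{p}-\phi'(s)\,ds\ =\ \phi(p-a)-\phi(p),
\end{align*}
because $-\phi'$ is nondecreasing and $c\le1$. In the same way, $D_2\ge\phi(p-b)-\phi(p)$. Now apply
(\ref{two-increments}).
\end{proof}

\begin{proposition} \label{split-prop}
Suppose that $\A\preceq\A'$ and $\B\preceq\B'$. Let $M$ be a matching, each of whose pairs is
separated by both $\A'$ and $\B'$. Then
\begin{equation*}
\Psi(\A,\B)-\Psi(\A,\B'\mid\A')-\Psi(\A',\B\mid\B')\ \ge\ 2|M|/n.
\end{equation*}
\end{proposition}

\begin{proof}
By (\ref{chain-rule}), the left side equals
\begin{multline*}
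\big(H(\A')-H(\A'\mid\B')\big)+\big(H(\B')-H(\B'\mid\A')\big)\\
+F(\A\wedge\B'\mid\A')+F(\A'\wedge\B\mid\B')-F(\A\wedge\B).
\end{multline*}
Applying (\ref{information}) to each of the first two terms, we see that this is at least
\begin{equation*}
F(\A')+F(\B')+D_1+D_2-F(\A\wedge\B).
\end{equation*}
By Lemma~\ref{refine-lemma}, the last expression is at least $F(\A')+F(\B')-F(\A'\wedge\B')$. By
Lemma~\ref{matching-lemma}, that is at least $2|M|/n$.
\end{proof}

\section{The Count in the Plane} \label{main-section}

In this section, $\Pic$ is a picture in dimension $2$ and $n\ge2$. Fix a square root $i$ of $-1$ in
$\fld$. If $\Pic(v)=(X_v,Y_v)$, put $x_v=X_v+iY_v$ and $y_v=X_v-iY_v$, so that
\begin{equation} \label{factor}
\ell(vw)=(x_v-x_w)(y_v-y_w).
\end{equation}

Let $\val$ be a valuation on $\fld$. For each real number $s$, define partitions $\A_s$ and $\B_s$ of
$V$ by the equivalence relations
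\begin{align*}
v\sim_{\A_s}w\quad&\iff\quad\val(x_v-x_w)>-s,\\
v\sim_{\B_s}w\quad&\iff\quad\val(y_v-y_w)\ge s.
\end{align*}
If $\sigma<\tau$, then $\A_\sigma\preceq\A_\tau$ and $\B_\tau\preceq\B_\sigma$. In this case we put
\begin{equation*}
\psi(\sigma,\tau)=\Psi(\A_\sigma,\B_\tau\mid\A_\tau\wedge\B_\sigma).
\end{equation*}
Applying Lemma~\ref{concave-lemma} to each block of $\A_\tau\wedge\B_\sigma$ gives
\begin{equation} \label{psi-range}
0\le\psi(\sigma,\tau)\le2\log n-1.
\end{equation}

To a pair $e=vw$ with $\val(\ell(e))<0$, we attach the half-open interval
\begin{equation*}
I(e)=\big(\val(y_v-y_w),\ -\val(x_v-x_w)\big].
\end{equation*}
By (\ref{factor}), its length is $-\val(\ell(e))$. The pair $e$ is separated by $\A_s$ unless $s$ lies
to the right of $I(e)$, and by $\B_s$ unless $s$ lies to the left of $I(e)$.

\begin{lemma} \label{interval-lemma}
Let $\sigma<\rho<\tau$. Let $M$ be a matching such that for each $e\in M$, the interval $I(e)$ contains
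$\rho$ but neither $\sigma$ nor $\tau$. Then
\begin{equation*}
\psi(\sigma,\tau)\ \ge\ \psi(\sigma,\rho)+\psi(\rho,\tau)+2|M|/n.
\end{equation*}
\end{lemma}

\begin{proof}
Each pair in $M$ lies within a block of $\C=\A_\tau\wedge\B_\sigma$, and is separated by both $\A_\rho$
and $\B_\rho$. In each block $C$ of $\C$, apply Proposition~\ref{split-prop} to the pairs of $M$ lying in
$C$ and the restrictions of
\begin{equation*}
\A=\A_\sigma,\qquad\A'=\A_\rho,\qquad\B=\B_\tau,\qquad\B'=\B_\rho.
\end{equation*}
Multiplying by $|C|/n$ and summing yields
\begin{equation*}
\psi(\sigma,\tau)\ge\Psi(\A_\sigma,\B_\rho\mid\C\wedge\A_\rho)
+\Psi(\A_\rho,\B_\tau\mid\C\wedge\B_\rho)+2|M|/n.
\end{equation*}
This is the assertion, since $\C\wedge\A_\rho=\A_\rho\wedge\B_\sigma$ and
$\C\wedge\B_\rho=\A_\tau\wedge\B_\rho$.
\end{proof}

\begin{proposition} \label{valuation-prop}
Let $N\ge2$ be an integer, and let $t_1,\dots,t_k\in\fld$ satisfy $\val(t_j)=-N^j$. Then
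\begin{equation*}
\sum_{j=1}^k\nu(t_j)\ \le\ \frac{N}{N-1}\left(n\log n-\frac n2\right).
\end{equation*}
\end{proposition}

\begin{proof}
For each $j$, let $M_j$ be a matching of $\nu(t_j)$ pairs of squared length $t_j$. For a real number
$\theta$, consider the nested sets
\begin{equation*}
\Lambda_j=\theta+N^j\Zz,\qquad\Lambda_1\supset\Lambda_2\supset\dots\supset\Lambda_{k+1}.
\end{equation*}
If $e\in M_j$, then $I(e)$ has length $N^j$, so it contains exactly one point $\rho(e)$ of $\Lambda_j$.
Call $e$ \defterm{good} if $\rho(e)\notin\Lambda_{j+1}$. When $\theta$ is uniformly distributed on
$[0,N^{k+1})$, each pair is good with probability $1-1/N$. We may therefore fix $\theta$ so that the
number $m$ of good pairs is at least $(1-1/N)\sum_j\nu(t_j)$.

Choose $\sigma_0$ to the left, and $\tau_0$ to the right, of all the intervals $I(e)$. Subdivide
$[\sigma_0,\tau_0]$ by inserting the points of $\Lambda_1$ in its interior one at a time: first those of
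$\Lambda_{k+1}$, then those of $\Lambda_k\setminus\Lambda_{k+1}$, and so on. At each stage, form the sum
of $\psi(\sigma,\tau)$ over all pairs $\sigma<\tau$ of consecutive subdivision points. By
(\ref{psi-range}), this sum is at most $2\log n-1$ at the start and is nonnegative at the end. By
Lemma~\ref{interval-lemma} with $M=\emptyset$, it never increases.

Consider the insertion of a point $\rho\in\Lambda_j\setminus\Lambda_{j+1}$ between consecutive points
$\sigma$ and $\tau$. Let $M$ be the set of good pairs $e$ with $\rho(e)=\rho$. Then $M\subset M_j$, so
$M$ is a matching. The points $\sigma$ and $\tau$ belong to $\Lambda_j\cup\{\sigma_0,\tau_0\}$, so
neither lies in $I(e)$ for any $e\in M$. By Lemma~\ref{interval-lemma}, the sum decreases by at least
$2|M|/n$. Every good pair is counted at exactly one insertion. Hence $2m/n\le2\log n-1$, as required.
\end{proof}

\begin{theorem} \label{main-thm}
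For every picture of $n\ge2$ vertices in the plane and every independent set $T\subset\fld$,
\begin{equation*}
\nu(T)\ \le\ n\log n-\frac n2.
\end{equation*}
In particular, the maximum of $\nu(T)$ over all $n$-point subsets of $\Rr^2$ and all independent sets
$T$ is $n\log n-O(n\log\log n)$.
\end{theorem}

\begin{proof}
Only finitely many squared lengths occur, so we may assume that $T=\{t_1,\dots,t_k\}$. Let $N\ge2$. Give
$t_j$ the weight $N^j$, and let $\val(f)$ be the negative of the weighted degree of a nonzero polynomial
$f$ in $t_1,\dots,t_k$ over the prime field. Because $T$ is independent, this defines a valuation on the
field generated by $T$. Extend it to $\fld$, apply Proposition~\ref{valuation-prop}, and let
$N\to\infty$. The last assertion follows from Proposition~\ref{lower-prop}.
\end{proof}

The proof uses independence only to produce valuations, and arithmetic supplies others.

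\begin{theorem} \label{explicit-thm}
Among any $n\ge2$ points of $\Rr^2$, the distances $2^{-2^j}$, for $j\ge0$, have total multiplicity at
most $2n\log n-n$.
\end{theorem}

\begin{proof}
The squared lengths are $t_j=2^{-2^j}$ for $j\ge1$. Extend the $2$-adic valuation of $\Qq$ to $\Cc$, and
apply Proposition~\ref{valuation-prop} with $N=2$.
\end{proof}

The order of magnitude is again correct, since the vectors in Example~\ref{cube-example} can be given any
prescribed lengths. We next restate Theorem~\ref{main-thm} as a bound on the dimension of a variety of
lengths.

\begin{corollary}
Let $M_1,\dots,M_k$ be matchings on $V$, each covering at least $\varepsilon n$ vertices, where
$\varepsilon>0$. Let $Z\subset\fld^k$ be the closure of the set of vectors $(t_1,\dots,t_k)$ for which some
plane picture gives squared length $t_j$ to every pair in $M_j$, for all $j$. Then
$\dim Z\le(2\log n-1)/\varepsilon$.
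\end{corollary}

\begin{proof}
The set in question is constructible and defined over the prime field, so we may enlarge $\fld$ to have
infinite transcendence degree. The set then contains a point with $\dim Z$ independent coordinates. In a
corresponding picture, each of these has multiplicity at least $\varepsilon n/2$.
\end{proof}

\begin{corollary} \label{circle-cor}
Given $n$ distinct points of $\Rr^2$ and an independent set $T$ of any size, the number of pairs with
squared length in $T$ is $O(n^{15/11}\log n)$, with an absolute implied constant.
\end{corollary}

\begin{proof}
For each $t\in T$, take a maximum matching of pairs of squared length $t$, and draw the circle of radius
$\sqrt t$ about each of its $2\nu(t)$ vertices. Every pair of squared length $t$ meets the matching, so it
consists of the center of one of these circles and a point on that circle. By Theorem~\ref{main-thm}, we
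have drawn at most $2n\log n$ circles. The number of incidences between $n$ points and $c$ circles is
\begin{equation*}
O\big(n^{2/3}c^{2/3}+n^{6/11}c^{9/11}\log^{2/11}n+n+c\big)
\end{equation*}
by \cite{MT06}, which gives the result.
\end{proof}

\section{Pictures in Higher Dimensions} \label{high-section}

Among $n$ points of $\Rr^d$, fewer than $dn$ distances can be independent. We now show that once
multiplicities are counted, the dependence on $d$ is of an entirely different kind.

\begin{theorem} \label{high-thm}
There is a constant $c>0$ with the following property. For every sufficiently large $d$ and infinitely
many $n$, there are $n$ distinct points of $\Rr^d$ and an independent set $T$ such that
\begin{equation*}
\nu(T)\ \ge\ d^{\,c\log d/\log\log d}\;n\log n.
\end{equation*}
\end{theorem}

\begin{proof}
Let $q\ge2$ be a power of $2$. Let $\Sc$ be the family of subsets of $\{1,\dots,q^3\}$ of size $q^2-1$, and
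$\J$ the family of subsets of size at most $q-1$. Put $k=|\Sc|$ and $s=|\J|$, so that
\begin{equation} \label{sizes}
k\ge q^{q^2-1}\qquad\text{and}\qquad9\le s\le q^{3q}.
\end{equation}
Let $g(u)=\sum_{j<q}g_j\binom uj$ be the rational polynomial of degree $q-1$ that vanishes at
$q-1,2q-1,\dots,(q-1)q-1$ and takes the value $1$ at $q^2-1$. For $S\in\Sc$, define three vectors indexed by
$J\in\J$. The vector $\xi_S\in\{0,1\}^\J$ has entry $1$ exactly when $J\subset S$. The vector
$\eta_S\in\Qq^\J$ has entries $g_{|J|}\,\xi_S(J)$. The vector $\alpha_S\in\Ff_2^\J$ has entry $1$ exactly
when $J\subset S$ and $|J|=q-1$. Then
\begin{equation*}
\xi_S\cdot\eta_R=g(|S\cap R|),\qquad\alpha_S\cdot\alpha_R=\binom{|S\cap R|}{q-1}\bmod2.
\end{equation*}
By Lucas's theorem, the binomial coefficient is odd if and only if $|S\cap R|\equiv-1\pmod q$. Therefore
$\alpha_S\cdot\alpha_S=1$ and $\xi_S\cdot\eta_S=1$, while for $R\ne S$ at least one of
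$\alpha_S\cdot\alpha_R$ and $\xi_S\cdot\eta_R$ is zero.

Choose independent real numbers $t_R$ for $R\in\Sc$. For $z\in\Ff_2^\J$, put
\begin{equation*}
\delta(z)=\sum_{R\in\Sc}(-1)^{z\cdot\alpha_R}\,t_R\,\eta_R\ \in\ \Rr^\J.
\end{equation*}
In $\delta(z)-\delta(z+\alpha_S)$, only the terms with $\alpha_S\cdot\alpha_R=1$ survive. Hence
\begin{equation} \label{decode}
\xi_S\cdot\big(\delta(z)-\delta(z+\alpha_S)\big)=2(-1)^{z\cdot\alpha_S}\,t_S.
\end{equation}

Let $W=\Ff_2^\J\times\{1,\dots,2s\}^\J$. For $w=(z,\xi)\in W$, define two vectors in $\Rr^{2s+2}$ by
\begin{equation*}
f(w)=\big(\xi,\ \delta(z),\ \xi\cdot\delta(z),\ 1\big),\qquad
f'(w)=\big({-\delta(z)},\ -\xi,\ 1,\ \xi\cdot\delta(z)\big).
\end{equation*}
For $w'=(z',\xi')$, we have
\begin{equation} \label{pairing}
f(w)\cdot f'(w')=(\xi-\xi')\cdot\big(\delta(z)-\delta(z')\big).
\end{equation}
Let $\rho$ be an integer greater than the squared norms of all these vectors. For each $w\in W$, take two
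points of $\Rr^{2s+2}\times\Rr^2\times\Rr^2$ of the form $(f(w),\ast,0)$ and $(f'(w),0,\ast)$, choosing the
starred components so that each point has squared norm $\rho$. There is a circle of choices each time, so
we may arrange that all $n_0=2|W|$ points are distinct. The squared distance from the first point of $w$ to
the second point of $w'$ is $2\rho-2f(w)\cdot f'(w')$.

Fix $S\in\Sc$. Suppose that $w=(z,\xi)$ satisfies $z\cdot\alpha_S=0$, and that
$w'=(z+\alpha_S,\xi+\xi_S)$ belongs to $W$. By (\ref{decode}) and (\ref{pairing}), the squared distance just
described is $2\rho+4t_S$. The pairs of points so obtained are disjoint, and their number is at least
\begin{equation*}
\frac12\Big(1-\frac1{2s}\Big)^s|W|\ \ge\ \frac{n_0}{8}.
\end{equation*}
We have thus found $k$ independent squared lengths in $\Rr^{2s+6}$, each of multiplicity at least $n_0/8$.
Note that $\log n_0=1+s\log(4s)\le s^2$.

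Now take $m$ such configurations in the same space, with all $mk$ parameters independent. Scale them by
rational factors that increase so quickly that their Minkowski sum has $n=n_0^m$ distinct points. A matching
in one summand, translated by all points of the sum of the others, gives a matching covering the same
proportion of the whole. So the sum has $mk$ independent squared lengths, with
\begin{equation*}
\nu(T)\ \ge\ \frac{mkn}{8}\ \ge\ \frac{k}{8s^2}\,n\log n\ \ge\ \frac18\,q^{\,q^2-6q-1}\,n\log n
\end{equation*}
by (\ref{sizes}). Given $d$, let $q$ be the largest power of $2$ such that $2q^{3q}+6\le d$. Then $q$ has the
order of $\log d/\log\log d$, so $q^2\log q$ has the order of $(\log d)^2/\log\log d$. The theorem follows.
\end{proof}

\begin{remark}
We do not know the first dimension in which the bound $\frac d2\,n\log n$ fails; in particular, we do not
know whether it holds for $d=3$. The proof in the plane depends on the factorization (\ref{factor}), which has
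no counterpart for a quadratic form of rank three or more.
\end{remark}

\end{document}
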